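\documentclass{article}

\usepackage[paperwidth=7in, paperheight=10in, textwidth=5.25in, textheight=8.2in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{paralist,mdframed,booktabs,microtype}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}{Definition}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\title{Weakly Submodular Maximization with Costs\\ Beyond Cardinality:\\ Tight Guarantees over Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

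\begin{abstract}
Let $g$ be non-negative, monotone and $\gamma$-weakly submodular, and let $c$ be a non-negative modular cost. Under a cardinality constraint one can find a set of profit $g-c$ at least $(1-\ee^{-\gamma})g(OPT)-c(OPT)$, and the factor $1-\ee^{-\gamma}$ is optimal. We study what replaces this factor under a matroid constraint. For partition and transversal matroids, we show that for every $\gamma\in(0,1)$ the optimal factor is exactly $1-\ee^{-\gamma\sigma}$, where $\sigma$ solves $\sigma-(1-\gamma)\sigma\ee^{-\sigma}=\gamma$. We also determine the whole trade-off between the coefficients of $g(OPT)$ and $c(OPT)$. For arbitrary matroids, we show that the optimal factor is $\gamma^{3/2}-O(\gamma^2)$. Both results are new even without costs, where the best previous guarantee was of order $\gamma^2\log(1/\gamma)$ and the best hardness bound was $1-\ee^{-\gamma}$. Our algorithms round a Poisson sample of reduced intensity without loss. Our hardness result holds in the value oracle model and uses a function that rewards collisions inside the parts of a partition matroid.
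\end{abstract}

\section{Introduction}

Feature selection and experimental design lead to objectives that are not submodular, but whose submodularity ratio $\gamma$ is bounded away from zero \citep{DK11}. In such tasks the selected items often have a price. They may also be subject to constraints finer than a bound on their number, such as one configuration per sensor. We therefore consider the problem
\begin{equation}\label{eq:problem}
\max\{g(S)-c(S) : S \text{ is independent in } \cM\}\enspace,
\end{equation}
where $g$ is non-negative, monotone and $\gamma$-weakly submodular, $c$ is non-negative and modular, and $\cM$ is a matroid. Since the objective may be negative, its two terms are approximated separately. An algorithm is an \emph{$(\alpha,\beta)$-approximation} if its output $S$ is independent and
\[
\E[g(S)-c(S)]\ge \alpha\, g(O)-\beta\, c(O)\qquad\text{for every independent set } O\enspace.
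\]

\citet{HFWK19} gave a $(1-\ee^{-\gamma},1)$-approximation for cardinality constraints and proved that $1-\ee^{-\gamma}$ cannot be improved. For submodular functions, the optimal factor is the same under cardinality and matroid constraints. We show that this fails for every $\gamma<1$. To state the correct factor, put $\eta=1-\gamma$, and for $\beta\in[0,1]$ define $\sigma_\gamma(\beta)\in[0,1]$ and $\alpha_\gamma(\beta)$ by
\begin{equation}\label{eq:alpha}
v(r)\triangleq r-\eta r\ee^{-r},\qquad v(\sigma_\gamma(\beta))=\gamma\beta,\qquad \alpha_\gamma(\beta)\triangleq1-\ee^{-\gamma\sigma_\gamma(\beta)}\enspace.
\end{equation}

\paragraph{Our Contributions.} We give algorithms for Problem~\eqref{eq:problem} together with a hardness result.
\begin{enumerate}
\item \textbf{Algorithms.} For transversal matroids, which include all partition matroids, we give an $(\alpha_\gamma(\beta)-\eps,\beta)$-approximation for every $\beta\in[0,1]$ (Theorem~\ref{thm:transversal}). For partition matroids with large capacities, we recover the guarantee $(1-\ee^{-\gamma}-\eps,1)$ of the cardinality case. For arbitrary matroids, we give a $(\gamma^{3/2}-26\gamma^2-\eps,1)$-approximation (Theorem~\ref{thm:general}).
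\item \textbf{Hardness of Approximation.} For all $\gamma\in(0,1)$ and $\beta\in[0,1]$, an $(\alpha_\gamma(\beta)+\eps,\beta)$-approximation needs exponentially many value queries, even on partition matroids (Theorem~\ref{thm:hardness}). For $\beta=1$ this holds with $c=0$.
\end{enumerate}
Thus $\alpha_\gamma(\beta)$ is the exact threshold for partition and transversal matroids. Since $\alpha_\gamma(1)\le\gamma^{3/2}$, the threshold for arbitrary matroids is $(1+o(1))\gamma^{3/2}$ as $\gamma\to0$. We do not determine that last threshold exactly for a fixed $\gamma$.

\paragraph{Prior Work}
For $\gamma=1$, \citet{SVW17} obtained a $(1-1/\ee-\eps,1)$-approximation over matroids. \citet{Fel21} simplified it using an objective that is distorted over time, and \citet{BF22} identified the trade-off $(1-\ee^{-\beta},\beta)$ in the unconstrained case. For $\gamma<1$, costs have been treated under a cardinality constraint \citep{HFWK19} and without constraints \citep{ZBP24}.

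For $\gamma<1$ over matroids, the results we know of have $c=0$. \citet{CFK18} proved the ratio $(1+1/\gamma)^{-2}$. Better ratios under an additional assumption on $g$ are due to \citet{TW22} and, for partition matroids, \citet{ZHS26}. The standard greedy algorithm has no constant ratio \citep{FW26,ZFC26}. The closest work to ours is that of \citet{FQT26}, who built on the Poisson swap process of \citet{GKSS26} to obtain the ratio
\begin{equation}\label{eq:fu}
1-\ee^{-\gamma\sigma_{\rm pair}},\qquad \sigma_{\rm pair}\triangleq\frac{\gamma}{2(1-\gamma)}\ln\frac{2-\gamma}{\gamma}\enspace.
\end{equation}
This was the best known ratio, also for partition matroids. They showed that their own algorithm does not reach $1-\ee^{-\gamma}$. To our knowledge, no bound below $1-\ee^{-\gamma}$ was known to apply to all algorithms. We improve on \eqref{eq:fu} for every $\gamma\in(0,1)$ on transversal matroids, as the table illustrates. On arbitrary matroids we improve on it for $\gamma\le0.01$, by a factor that grows as $\gamma^{-1/2}/\log(1/\gamma)$, and we match it in the presence of costs for all $\gamma$.

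\begin{center}
\begin{tabular}{lccc}
\toprule
& $\gamma=0.1$ & $\gamma=0.5$ & $\gamma=0.9$\\
\midrule
Previous algorithm, \eqref{eq:fu} & 0.016 & 0.240 & 0.556\\
Exact threshold for partition matroids, $\alpha_\gamma(1)$ & 0.030 & 0.285 & 0.570\\
Previous hardness, $1-\ee^{-\gamma}$ & 0.095 & 0.393 & 0.593\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{Organization} Section~\ref{sec:prelim} collects definitions and tools. Section~\ref{sec:algorithms} gives the algorithms, and Section~\ref{sec:hardness} gives the hardness result. Section~\ref{sec:conclusion} states what remains open.

\section{Preliminaries}\label{sec:prelim}

The ground set $\Omega$ has $n$ elements, and $\cM$ has rank $k$. We write $g(e\mid A)=g(A+e)-g(A)$. A monotone function $g$ is \emph{$\gamma$-weakly submodular} if
\begin{equation}\label{eq:ws}
\sum_{e\in B\setminus A}g(e\mid A)\ge\gamma\,(g(B)-g(A))\qquad\text{for all }A\subseteq B\subseteq\Omega\enspace.
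\end{equation}
Throughout, $\gamma\in(0,1)$. The value of a multiset is the value of its support, and \eqref{eq:ws} remains true for multisets. The function $g$ is given by a value oracle. The matroid is given by an independence oracle or, if it is transversal, by a bipartite graph between elements and \emph{slots}. In the latter case, a set is independent if it can be matched into the slots.

For $z\in\mathbb{R}_{\ge0}^\Omega$, let $R(z)$ contain an independent Poisson number of copies of each element $e$, with mean $z_e$. We put $G(z)=\E[g(R(z))]$.

We use two standard facts about matroids \citep{Sch03}. First, for bases $B,B'$ and $e\in B\setminus B'$, there is $e'\in B'\setminus B$ such that $B-e+e'$ and $B'-e'+e$ are bases. Second, for $\mu\ge0$, all maximal vectors of the independence polytope that lie below $\mu$ have coordinate sum $\min_W[\operatorname{rank}(W)+\mu(\Omega\setminus W)]$. Any vector of the polytope below $\mu$ can be raised to a maximal one in polynomial time, one coordinate after another.

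We also use the Mecke formula \citep[Chapter~4]{LP17}. For a Poisson process $\Pi$ with finite intensity measure $\Lambda$ and a non-negative function $\varphi$,
\[
\E\sum_{\text{distinct }p_1,\dots,p_j\in\Pi}\varphi(p_1,\dots,p_j,\Pi\setminus\{p_1,\dots,p_j\})=\int\E[\varphi(p_1,\dots,p_j,\Pi)]\,d\Lambda^j\enspace.
\]

\begin{observation}\label{obs:alpha}
The function $\alpha_\gamma$ is well defined, increasing and concave on $[0,1]$. Moreover, $\sigma_{\rm pair}<\sigma_\gamma(1)\le\sqrt\gamma$, and hence $\alpha_\gamma(1)\le\gamma^{3/2}$.
\end{observation}
\begin{proof}
On $[0,1]$, the function $v$ is increasing and strictly convex, with $v(0)=0$ and $v(1)\ge\gamma$. This gives the first statement. With $\kappa=\eta/\gamma$ and $r>0$, we have
\[
v(r)/\gamma=r+\kappa r(1-\ee^{-r})<(\ee^{2\kappa r}-1)/(2\kappa)\enspace,
\]
and the right side equals $1$ at $r=\sigma_{\rm pair}$. Finally, $v(\sqrt\gamma)\ge\gamma$ is equivalent to $\ee^{\sqrt\gamma}\ge1+\sqrt\gamma$.
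\end{proof}

\section{Algorithms}\label{sec:algorithms}

Each of our algorithms computes a fractional solution $x$ and then rounds it. The difficulty is that $R(x)$ may owe most of its value to groups of elements that cannot be selected together. We therefore compare the output with the sparser sample $R(\sigma x)$. In this sample, collisions have density about $\sigma^2$, and by \eqref{eq:ws} a colliding group is worth at most $1/\gamma$ times the sum of its members. This suggests that rounding is lossless when $\sigma^2\approx\gamma$.

\begin{definition}
For $\sigma,\beta\in[0,1]$, a \emph{$(\sigma,\beta)$-rounding} is a randomized polynomial time procedure with the following behavior. It receives independent sets $Z_0,\dots,Z_{N-1}$, where $N$ is a power of two, with average $x=\frac1N\sum_i\one_{Z_i}$. It returns an independent set $S$ such that $\E[g(S)]\ge G(\sigma x)$ and $\Pr[e\in S]\le\beta x_e$ for every $e$.
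\end{definition}

\subsection{Distorted Continuous Greedy}

Algorithm~\ref{alg:greedy} is the continuous greedy algorithm of \citet{CCPV11} with the distorted objective of \citet{Fel21} and \citet{HFWK19}, run at scale $\sigma$.

\begin{algorithm}[ht]
\caption{\textsc{Distorted Continuous Greedy}}\label{alg:greedy}
\begin{algorithmic}
\STATE {\bfseries Input:} $g$, $c$, $\cM$, $\gamma$, error $\eps$, a $(\sigma,\beta)$-rounding
\STATE $N\gets$ least power of two with $N\ge2n^3/(\gamma\eps)$; \ $b\gets1-\gamma\sigma/N$; \ $x^0\gets0$
\FOR{$i=0$ {\bfseries to} $N-1$}
\STATE $\hat w_e\gets$ mean of $N^2$ samples of $g(e\mid R(\sigma x^i))$, for every $e$
\STATE $Z_i\gets$ independent set maximizing $\sum_{e\in Z_i}(\sigma b^{N-i-1}\hat w_e-\beta c_e)$
\STATE $x^{i+1}\gets x^i+\one_{Z_i}/N$
\ENDFOR
\STATE {\bfseries Return} the rounding of $Z_0,\dots,Z_{N-1}$
\end{algorithmic}
\end{algorithm}

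\begin{lemma}\label{lem:greedy}
A $(\sigma,\beta)$-rounding yields a $(1-\ee^{-\gamma\sigma}-\eps,\beta)$-approximation that runs in time polynomial in $n$, $1/\gamma$ and $1/\eps$.
\end{lemma}
\begin{proof}
For each threshold in $\{g(e\mid\varnothing):e\in\Omega\}$, discard the elements whose singleton gain exceeds it and run Algorithm~\ref{alg:greedy}. Return the most profitable of these outputs and $\varnothing$. Fix an independent set $O\ne\varnothing$, and consider the run with threshold $\max_{e\in O}g(e\mid\varnothing)$. By \eqref{eq:ws}, all marginal gains in this run lie in $[0,W]$, where $W=n\,g(O)/\gamma$.

Let $\Phi_i=b^{N-i}G(\sigma x^i)-\beta\langle c,x^i\rangle$, and condition on $x^i$. Put $w_e=\E[g(e\mid R(\sigma x^i))]$. Keeping only the outcomes in which exactly one new copy is sampled, we get
\[
G(\sigma x^{i+1})-G(\sigma x^i)\ge\frac\sigma N\ee^{-n/N}w(Z_i)\ge\frac\sigma N w(Z_i)-\frac{n^2W}{N^2}\enspace.
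\]
Also $\E\sum_e|\hat w_e-w_e|\le nW/N$, and \eqref{eq:ws} gives $w(O)\ge\gamma(g(O)-G(\sigma x^i))$. Since $O$ is a candidate for $Z_i$,
\begin{align*}
\E[\Phi_{i+1}-\Phi_i]&\ge\frac{\sigma b^{N-i-1}}N\big(w(O)+\gamma G(\sigma x^i)\big)-\frac\beta Nc(O)-\frac{2n^2W}{N^2}\\
&\ge\frac{\gamma\sigma}N b^{N-i-1}g(O)-\frac\beta Nc(O)-\frac\eps Ng(O)\enspace.
\end{align*}
As $\Phi_0\ge0$, summing gives $\E[\Phi_N]\ge(1-b^N-\eps)g(O)-\beta c(O)$. We have $b^N\le\ee^{-\gamma\sigma}$, and the rounded set has expected profit at least $\E[\Phi_N]$.
\end{proof}

\subsection{Rounding for Transversal Matroids}

For transversal matroids, each slot can be rounded on its own.

\begin{lemma}\label{lem:slots}
Transversal matroids have a $(\sigma_\gamma(\beta),\beta)$-rounding for all $\beta\in[0,1]$.
\end{lemma}
\begin{proof}
Put $\sigma=\sigma_\gamma(\beta)$. Matching every $Z_i$ into the slots gives a decomposition $x=\sum_ay^a$. Here $y^a$ is supported on the neighbors of slot $a$ and has coordinate sum $\mu_a\le1$. Let each slot $a$ independently select at most one element, namely $e$ with probability $\beta y^a_e$. The selected set $S$ is independent, and $\Pr[e\in S]\le\beta x_e$.

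The sample $R(\sigma x)$ is a union of independent samples $R(\sigma y^a)$. We replace them, one at a time, by the selections of their slots. Fix a slot $a$ with $\mu_a>0$, and condition on the union $A$ of the contributions of all other slots. Let $\bar g=\sum_ey^a_e\,g(e\mid A)/\mu_a$. The sample $R(\sigma y^a)$ consists of $J$ independent draws from $y^a/\mu_a$, where $J$ is Poisson with mean $\sigma\mu_a$. We apply \eqref{eq:ws} only when $J\ge2$. The expected gain of the sample over $A$ is then at most
\[
\bar g\Big(\Pr[J=1]+\frac{\E[J\,\one_{J\ge2}]}\gamma\Big)=\bar g\mu_a\,\frac{\sigma(1-\eta\ee^{-\sigma\mu_a})}\gamma\le\bar g\mu_a\,\frac{v(\sigma)}\gamma=\beta\mu_a\bar g\enspace.
\]
The right side is the expected gain of the selection of slot $a$.
\end{proof}

The loss relative to a cardinality constraint comes from parts of small capacity.

\begin{lemma}\label{lem:large}
A partition matroid has a $(1-\eps,1)$-rounding if each of its capacities $b$ satisfies $1+b/\gamma\le\ee^{\eps^2b/2}$.
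\end{lemma}
\begin{proof}
In a part of capacity $b$, pad $x$ to mass $b$ with a dummy element, and select $b$ independent draws from $x/b$. As before, we treat one part at a time and condition on the others. Let $\phi(j)$ be the expected value when this part makes $j$ draws, and let $\Delta=\phi(b)-\phi(b-1)$. Monotonicity gives $\phi(j)-\phi(b)\le-\Delta$ for $j<b$. Applying \eqref{eq:ws} after the first $b-1$ draws gives $\phi(j)-\phi(b)\le j\Delta/\gamma$ for $j>b$. If $J$ is Poisson with mean $(1-\eps)b$, then $\E[J\,\one_{J>b}]\le b\Pr[J\ge b]$, and so
\[
\E[\phi(J)]-\phi(b)\le\Delta\big((1+b/\gamma)\Pr[J\ge b]-1\big)\enspace.
\]
This is non-positive by the Chernoff bound $\Pr[J\ge b]\le\ee^{-\eps^2b/2}$.
\end{proof}

Combining these lemmas with Lemma~\ref{lem:greedy}, we obtain our first theorem.

\begin{mdframed}[nobreak=true]
\begin{theorem}\label{thm:transversal}
For every $\beta\in[0,1]$ and $\eps\in(0,1)$, Problem~\eqref{eq:problem} over a transversal matroid has a polynomial time $(\alpha_\gamma(\beta)-\eps,\beta)$-approximation. Over a partition matroid whose capacities are all at least $C\eps^{-2}\ln\frac2{\eps\gamma}$, for an absolute constant $C$, it has a polynomial time $(1-\ee^{-\gamma}-\eps,1)$-approximation.
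\end{theorem}
\end{mdframed}

\subsection{Rounding for General Matroids}

A general matroid has no slots, so we round by contracting one element at a time. Add $k$ dummy elements with no value and no cost, truncate the matroid to rank $k$, and extend every $Z_i$ to a base using dummies. Then $x$ lies in the base polytope. We always delete elements with $x_e=0$. Below, $a$ and $b$ denote parallel classes, and $\mu_a=x(a)\le1$.

\begin{lemma}\label{lem:residual}
For every class $a$, one can find in polynomial time a vector $x^a$ with the following properties. It lies in the base polytope of $\cM/e$ for each $e\in a$. It vanishes on $a$, and on every other class it equals $x$ times a factor in $[1/2,1]$.
\end{lemma}
\begin{proof}
Work in the simple matroid whose elements are the classes, and whose base polytope contains $\mu$. A nonempty set $W$ of classes other than $a$ has $\operatorname{rank}(W+a)\ge2$. Hence $\mu(W)/2\le\operatorname{rank}(W+a)-1$, which shows that $\mu/2$, with coordinate $a$ removed, lies in the independence polytope of the contraction by $a$. Raise it to a maximal vector below $\mu$. Let $\overline W$ be the set of classes outside $W+a$. For every $W$,
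\[
\operatorname{rank}(W+a)-1+\mu(\overline W)\ge\mu(W+a)+\mu(\overline W)-1=k-1\enspace,
\]
so the maximal vector lies in the base polytope of the contraction. Distribute its mass on each class in proportion to $x$.
\end{proof}

Let $Y_{ab}=\mu_b-x^a(b)$ be the mass that class $b$ loses when an element of $a$ is contracted. The matrix $Y$ is stochastic, with $Y_{aa}=\mu_a$ and $Y_{ab}\le\mu_b/2$ for $b\ne a$. Algorithm~\ref{alg:contract} chooses the class to contract from a stationary distribution of $Y$. After $i$ rounds the class masses are multiples of $1/(2^iN)$, so all numbers have polynomial size.

\begin{algorithm}[ht]
\caption{\textsc{Contraction Rounding}}\label{alg:contract}
\begin{algorithmic}
\STATE {\bfseries Input:} matroid $\cM$, vector $x$ in its base polytope
\STATE $S\gets\varnothing$
\WHILE{$x\ne0$}
\STATE Compute the vectors $x^a$, the matrix $Y$, and a distribution $\lambda$ with $\lambda Y=\lambda$
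\STATE Draw a class $a$ from $\lambda$, and then $e\in a$ with probability $x_e/\mu_a$
\STATE $S\gets S+e$; \ $\cM\gets\cM/e$; \ $x\gets x^a$
\ENDWHILE
\STATE {\bfseries Return} $S$
\end{algorithmic}
\end{algorithm}

To analyze one round, we remove from the sample the whole cluster of conflicts that the round touches, and apply \eqref{eq:ws} to this cluster. Large clusters are controlled by counting trees, as for a subcritical branching process.

\begin{lemma}\label{lem:contract}
Algorithm~\ref{alg:contract} is a $(\sigma,1)$-rounding for $\sigma=\sqrt\gamma/(1+25\sqrt\gamma)$.
\end{lemma}
\begin{proof}
Stationarity gives $\E[\one_e+x^a]=x$ in each round. Hence every element belongs to the output with its initial probability $x_e$. The function $f=g(S\cup\cdot\,)$ is monotone and $\gamma$-weakly submodular. By induction, it remains to prove that in each round
\begin{equation}\label{eq:round}
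\E[f(R(\sigma x^a)+e)]\ge\E[f(R(\sigma x))]\enspace.
\end{equation}

\emph{Setup.} Let $\nu$ be the product of $x$ and Lebesgue measure on $\Omega\times[0,1]$, and let $\Pi$ be a Poisson process with intensity $\sigma\nu$. We evaluate $f$ on points through their elements. Let $K_a$ consist of the points $(e',\ell)$ with $\ell\le Y_{ab}/\mu_b$, where $b$ is the class of $e'$. Define $N_a\supseteq K_a$ in the same way, with $2Y_{ab}/\mu_b$. Then $\nu(K_a)=1$, and $\Pi\setminus K_a$ is distributed as $R(\sigma x^a)$. Both sets contain all points of class $a$. Over an element of any other class, $N_a$ has twice the measure of $K_a$.

For a point $p$ of class $b$, write $K_p=K_b$ and $N_p=N_b$, and put
\[
h(p)=\E\big[\one\{\Pi\cap K_p=\varnothing\}\,f(p\mid\Pi)\big]\enspace.
\]
Let $h_b$ be the $\nu$-average of $h$ over class $b$, and let $\bar h=\sum_b\lambda_bh_b$. The expected gain from adding $e$ to $R(\sigma x^a)$ is $\ee^\sigma\bar h\ge\bar h$. It therefore suffices to show that $\E[f(\Pi)-f(\Pi\setminus K_a)]\le\bar h$, where $a$ is drawn from $\lambda$.

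Let $C$ be the smallest subset of $\Pi$ that contains $\Pi\cap K_a$ and contains $\Pi\cap N_p$ for each $p\in C$. By monotonicity, it is enough to bound $\E[f(\Pi)-f(\Pi\setminus C)]$. By the Mecke formula, the event $|C|=j$ contributes
\[
\frac{\sigma^j}{j!}\int\E\Big[\one\Big\{\Pi\cap\Big(K_a\cup\bigcup_iN_{p_i}\Big)=\varnothing\Big\}\big(f(\Pi\cup\{p_1,\dots,p_j\})-f(\Pi)\big)\Big]\,d\nu^j\enspace.
\]
The integral is over the tuples in which every point is reachable from a point of the tuple in $K_a$, by steps $p\to q$ with $q\in N_p$. By \eqref{eq:ws}, the integrand is at most $\frac1\gamma\sum_ih(p_i)$. We consider three cases and average each over $a$.

\emph{Two parallel points.} At least one of the two points lies in $K_a$. The contribution is therefore at most
\[
\frac{\sigma^2}\gamma\sum_bh_b\sum_a\lambda_a(2\mu_bY_{ab}-Y_{ab}^2)\le\frac{\sigma^2}\gamma\sum_b\lambda_bh_b(2\mu_b-\mu_b^2)\le\frac{\sigma^2}\gamma\bar h\enspace,
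\]
where we used $\sum_a\lambda_aY_{ab}=\lambda_b$ and $\sum_a\lambda_aY_{ab}^2\ge\lambda_b\mu_b^2$.

\emph{One point, or two non-parallel points.} Here we avoid the factor $1/\gamma$. Name the points so that $p\in K_a$ and $q\in Z\triangleq K_a\cup N_p$. Split the gain of the pair as $f(q\mid\Pi)+f(p\mid\Pi+q)$. The first summand contributes at most $\sigma^2\int_{p\in K_a}\int_{q\in Z}h(q)$. By stationarity, this averages to at most $3\sigma^2\bar h$.

The second summand and the case $j=1$ together contribute at most $\sigma$ times the integral over $p\in K_a$ of
\begin{equation}\label{eq:soft}
\E[\one\{\Pi\cap Z=\varnothing\}f(p\mid\Pi)]+\sigma\int\E[\one\{\Pi\cap Z=\varnothing\}f(p\mid\Pi+q)]\,d\nu(q)\enspace,
\end{equation}
where $q$ ranges over the points of $Z$ not parallel to $p$. The last integrand depends only on the element of $q$. Over each such element, at least half of the measure of $Z$ lies outside $K_p$. By the Mecke formula, the second term of \eqref{eq:soft} is thus at most twice the expectation of $f(p\mid\Pi)$ restricted to the event that $\Pi\cap Z$ is a single point outside $K_p$. This event and the event $\Pi\cap Z=\varnothing$ are disjoint, and each implies $\Pi\cap K_p=\varnothing$. Hence \eqref{eq:soft} is at most $2h(p)$, which contributes at most $2\sigma\bar h$.

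\emph{At least three points.} Reachability is witnessed by a tree on $\{0,1,\dots,j\}$ rooted at $0$. The children of the root lie in $K_a$, and the children of $i\ge1$ lie in $N_{p_i}$. Fix a tree and an index $i$, and integrate $h(p_i)$ over the tuples that this tree witnesses. An edge from the root gives the transition matrix $Y$ on classes, and any other edge gives at most $2Y$. The edges off the path from $0$ to $i$ sum out because $Y$ is stochastic. The edges on the path preserve $\lambda$. So the result is at most $2^{j-\deg(0)}\bar h$.

Cayley's formula $\sum_{\text{trees}}\prod_iw_i^{\deg(i)-1}=(\sum_iw_i)^{j-1}$, with $w_0=1$ and all other weights $2$, shows that the factors $2^{j-\deg(0)}$ sum to $(2j+1)^{j-1}$. For $j\ge3$ we have $j(2j+1)^{j-1}\le\frac{\sqrt\ee}2(2j)^j$ and $j!\ge\sqrt{6\pi}(j/\ee)^j$. Since $\sigma\le1/26$, the contribution is at most
\[
\frac{\bar h}\gamma\sum_{j\ge3}\frac{j(2j+1)^{j-1}}{j!}\sigma^j\le\frac{\bar h}\gamma\sum_{j\ge3}0.19\,(2\ee\sigma)^j\le\frac{39\sigma^3}\gamma\bar h\enspace.
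\]

Finally, $\sigma^2/\gamma=(1-25\sigma)^2$. The three cases therefore add up to at most $\bar h$ times
\[
(1-25\sigma)^2(1+39\sigma)+2\sigma+3\sigma^2\le1-11\sigma+2\sigma+3\sigma^2\le1\enspace.\qedhere
\]
\end{proof}

For larger $\gamma$, we extend the ratio \eqref{eq:fu} to costs. The proof combines the swap rounding of \citet{CVZ10} with the two-element case of \eqref{eq:ws}, which also underlies the analysis of \citet{FQT26}.

\begin{lemma}\label{lem:swap}
Every matroid has a $(\sigma_{\rm pair},1)$-rounding.
\end{lemma}
\begin{proof}
Let $\kappa=\eta/\gamma$ and $\pi(\mu)=(\ee^{2\kappa\sigma_{\rm pair}\mu}-1)/(2\kappa)$. Then $\pi(1)=1$ and $\pi(2\mu)=2\pi(\mu)(1+\kappa\pi(\mu))$. Give each base $Z_i$ mass $1/N$, and sample each element of a base of mass $\mu$ independently with probability $\pi(\mu)$. As $\pi(1/N)\ge\sigma_{\rm pair}/N$, the union of these samples has expected value at least $G(\sigma_{\rm pair}x)$.

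Merge bases of equal mass $\mu$ along a binary tree. To merge two bases, repeatedly take an unprocessed pair $e,e'$ that is either a common element ($e=e'$) or a symmetric exchange. Put a uniformly chosen one of the two in both bases, and from now on sample it once, with probability $\pi(2\mu)$. Given the rest $A$ of the sample, \eqref{eq:ws} bounds the expected gain of the pair before this step by
\[
\Big(\pi(\mu)(1-\pi(\mu))+\frac{\pi(\mu)^2}\gamma\Big)\big(g(e\mid A)+g(e'\mid A)\big)=\pi(2\mu)\,\frac{g(e\mid A)+g(e'\mid A)}2\enspace.
\]
This is the expected gain after the step. The steps preserve $x$ in expectation, and the final base is sampled in full.
\end{proof}

Lemmas~\ref{lem:greedy}, \ref{lem:contract} and~\ref{lem:swap} give our second theorem.

\begin{mdframed}[nobreak=true]
\begin{theorem}\label{thm:general}
For every $\eps>0$, Problem~\eqref{eq:problem} over an arbitrary matroid has a polynomial time $(1-\ee^{-\gamma\sigma}-\eps,1)$-approximation, where
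\[
\sigma=\max\Big\{\frac{\sqrt\gamma}{1+25\sqrt\gamma},\ \sigma_{\rm pair}\Big\}\enspace.
\]
In particular, $1-\ee^{-\gamma\sigma}\ge\gamma^{3/2}-26\gamma^2$.
\end{theorem}
\end{mdframed}

The first term is the larger one for $\gamma\le0.01$, since there $(\sqrt\gamma+25\gamma)\ln(2/\gamma)<1.9<2(1-\gamma)$. If $\gamma$ is unknown, one can sweep over guesses as \citet{HFWK19} do and keep the most profitable output. The factors $\alpha_\gamma(\beta)$ and $1-\ee^{-\gamma\sigma}$ are Lipschitz in $\gamma$, so the guesses $\eps,2\eps,\dots$ lose only $O(\eps)$.

\section{Hardness Result}\label{sec:hardness}

We now show that Theorem~\ref{thm:transversal} is optimal, and that Theorem~\ref{thm:general} has the optimal leading term.

\begin{mdframed}[nobreak=true]
\begin{theorem}\label{thm:hardness}
Fix $\gamma\in(0,1)$, $\beta\in[0,1]$ and $\eps>0$. Every $(\alpha_\gamma(\beta)+\eps,\beta)$-approximation for Problem~\eqref{eq:problem} makes $\ee^{\Omega(n)}$ value queries in the worst case, even on partition matroids with unit capacities. For $\beta=1$, this holds with $c=0$.
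\end{theorem}
\end{mdframed}

We follow the symmetry gap approach of \citet{Von13}, in which a good solution is hidden inside a symmetric function. His general theorem concerns submodular functions, so we need our own construction. It is summarized by the next proposition, which we prove in Section~\ref{sec:construction}.

\begin{proposition}\label{prop:construction}
For every $\delta\in(0,1/2)$ there is $\tau>0$ such that the following holds for all large $k$. Consider any partition matroid with $k$ nonempty parts of capacity one. There are a function $g_*$ and, for every base $O$, a function $g_O$ such that
\begin{compactenum}[\bf(P1)]
\item $g_O$ is monotone and $\gamma$-weakly submodular, with values in $[0,1]$.
\item $g_O(O)\ge1-3\delta^\gamma$.
\item $g_*(S)\le\alpha_\gamma(|S|/k)+3\delta$ for every independent set $S$.
\item $g_O(A)=g_*(A)$ whenever $|A\cap O|\le\tau k$ or $|A|\ge k/\delta$.
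\end{compactenum}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:hardness}]
Let every part have $\lceil2/(\delta\tau)\rceil$ elements, so that $n=\Theta(k)$, and let $O$ be a uniformly random base. A fixed set $A$ with $|A|<k/\delta$ has $\E|A\cap O|\le\tau k/2$. By (P4) and Hoeffding's inequality, every fixed set $A$ satisfies $\Pr[g_O(A)\ne g_*(A)]\le\ee^{-\tau^2k/2}$.

Give each element the cost $\lambda/k$, where $\lambda=\alpha_\gamma'(\beta)$ if $\beta<1$ and $\lambda=0$ if $\beta=1$. By Observation~\ref{obs:alpha} and (P3), every independent set $S$ has
\[
g_*(S)-c(S)\le\alpha_\gamma(\beta)-\lambda\beta+3\delta\enspace,
\]
and the right side is non-negative. Consider an algorithm that makes at most $Q$ queries. Fix its random bits and run it on $g_*$. Except with probability $(Q+1)\ee^{-\tau^2k/2}$, the functions $g_O$ and $g_*$ agree on all its queries and on its output. Averaging over the random bits, there is a base $O$ for which the expected profit on $g_O$ is at most
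\[
\alpha_\gamma(\beta)-\lambda\beta+3\delta+(Q+1)\ee^{-\tau^2k/2}\enspace.
\]
By (P2), the claimed guarantee requires profit at least $(\alpha_\gamma(\beta)+\eps)(1-3\delta^\gamma)-\beta\lambda$. For a small enough constant $\delta$, this forces $Q=\ee^{\Omega(k)}$.
\end{proof}

\begin{corollary}
With or without costs, the best coefficient of $g(O)$ achievable in polynomial time with $\beta=1$ is, up to an arbitrarily small loss, $\alpha_\gamma(1)$ for partition and transversal matroids. For arbitrary matroids it lies between $\gamma^{3/2}-26\gamma^2$ and $\gamma^{3/2}$.
\end{corollary}

\subsection{Proof of Proposition~\ref{prop:construction}}\label{sec:construction}

We first construct a symmetric function and a planted function in a continuous model. We then glue them together, smooth the result, and return to finite $k$.

\paragraph{Profiles.} Call the elements of $O$ \emph{hidden} and all others \emph{ordinary}. With respect to a set, a part has \emph{type} $(j,b)$ if the set contains $j$ ordinary elements and $b\in\{0,1\}$ hidden elements of this part. A \emph{profile} is a finitely supported distribution on types. The profile of a set is the distribution of the type of a uniformly random part. We use five statistics of a profile,
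\[
t=\E j,\quad s=\E b,\quad z=\Pr[(0,0)],\quad x_{10}=\Pr[(1,0)],\quad x_{01}=\Pr[(0,1)]\enspace.
\]
An \emph{extension} from a profile $A$ to a profile $B$ is a coupling of their types $(j,b)$ and $(j',b')$ with $j'\ge j$ and $b'\ge b$. For a function $X$ of profiles, let $\Delta X=X(B)-X(A)$. For $X=\E\,\phi(j,b)$, the analogue of the left side of \eqref{eq:ws} is
\[
DX=\E\big[(j'-j)(\phi(j+1,b)-\phi(j,b))+(b'-b)(\phi(j,1)-\phi(j,0))\big]\enspace.
\]
We extend $D$ to differentiable functions of the five statistics by the chain rule at $A$. Statistics without an argument are evaluated at $A$ unless stated otherwise. We consider only extensions with $z(B)>0$, and so $s(B)<1$.

\paragraph{The two functions.} Put
\[
m=t+s,\quad\theta=-\ln(1-s),\quad U=m-\eta(x_{10}+x_{01}),\quad T=t-\eta x_{10}\enspace.
\]
For $r\in[0,1]$, abbreviate $p=r\ee^{-r}$, $q=(1-r)\ee^{-r}$, $y=r^2\ee^{-r}$ and $v'=v'(r)=1-\eta q\in[\gamma,1]$. Define
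\begin{align*}
L_r&=\frac{U+\eta y}{v'}=r+\frac{U-v(r)}{v'},& H_0&=\min\{m,\ -\ln z,\ \min_rL_r\},\\
P_r&=\theta+\frac{T+\eta y(1-s)}{v'},& H_1&=\min\{t+\theta,\ -\ln z,\ \min_rP_r\},
\end{align*}
and $F_i=1-\ee^{-\gamma H_i}$ for $i=0,1$. The function $H_0$ does not distinguish hidden elements from ordinary ones, and $H_1=H_0$ when $s=0$. In $U$, an element alone in its part has weight $\gamma$, while elements that share a part have weight $1$. This is the function that makes Lemma~\ref{lem:slots} tight.

Each of the terms $m$, $t+\theta$, $-\ln z$, $L_r$ and $P_r$ is called \emph{active} for $H_i$ if it attains the minimum defining $H_i$ at $A$. We repeatedly use the elementary inequality
\begin{equation}\label{eq:helper}
X-w\le Y\ee^{-w}\qquad\text{whenever }X\le Y,\ \ 0\le Y\le1,\ \ w\ge0\enspace.
\end{equation}

Fix an extension. Let $s_0$ and $s_1$ be the masses of hidden elements added to parts of types $(0,0)$ and $(1,0)$, respectively. Let $\omega$ be the contribution of the added ordinary elements to $DT$. Such an element contributes $\gamma$ in a part of type $(0,0)$, $1+\eta$ in a part of type $(1,0)$, and $1$ elsewhere. Moreover, $x_{10}$ decreases only through elements added to parts of type $(1,0)$. Hence
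\begin{equation}\label{eq:T}
DT=\omega+\eta s_1,\qquad\Delta T\le\omega/\gamma+\eta s_1,\qquad\omega\ge0\enspace.
\end{equation}
The same count, with all elements treated as ordinary, gives $DU\ge0$ and $\Delta U\le DU/\gamma$.

The next lemma is the continuous form of monotonicity and weak submodularity for $F_0$ and $F_1$.

\begin{lemma}\label{lem:pieces}
If $h$ is active for $H_i$, then $Dh\ge0$ and $1-Dh\le\ee^{-\gamma\Delta H_i}$.
\end{lemma}
\begin{proof}
Since $\Delta H_i\le\Delta h$, it suffices to compare $1-Dh$ with $\ee^{-\gamma\Delta h}$. For $h=m$ and $h=L_r$, we have $Dh\ge0$ and $\gamma\Delta h\le Dh$, which is enough. For $h=-\ln z$, we have $Dz\le\Delta z\le0$, and so $1-Dh\le z(B)/z\le(z(B)/z)^\gamma$. Now put $d=\Delta s/(1-s)$, so that $D\theta=d$ and $\Delta\theta=-\ln(1-d)$. For $h=t+\theta$, \eqref{eq:helper} gives $1-d-\Delta t\le(1-d)^\gamma\ee^{-\Delta t}$, which is again enough.

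It remains to treat $h=P_r$. Let $a=\eta(y\Delta s-s_1)/v'$. By \eqref{eq:T},
\[
Dh=d-a+\omega/v',\qquad\gamma\Delta h\le-\gamma\ln(1-d)-\gamma a+\omega/v'\enspace.
\]
Since $q+y\le\ee^{-r}\le1$, we have $v'\ge1-\eta(1-y)\ge\eta y$. Thus $a\le d$ and $Dh\ge0$.

If $a\le0$, then $1-d+a\le(1-d)\ee^a\le((1-d)\ee^a)^\gamma$, and \eqref{eq:helper} with $w=\omega/v'$ finishes the proof. Suppose that $a>0$. As $P_r$ is active, $P_r\le t+\theta$, which implies $x_{10}\ge y(1-s)$. Therefore $s_1\ge\Delta s-(1-y)(1-s)$, and
\[
y\Delta s-s_1\le(1-y)(1-s-\Delta s)\le(1-y)(1-d)\enspace.
\]
Also $y\Delta s-s_1\le yd$, so
\[
a\le\min\Big\{\frac{\eta yd}{1-\eta(1-y)},\ \frac{\eta(1-y)(1-d)}{1-\eta(1-y)}\Big\}\le\frac{\eta d(1-d)}{1-\eta d}\enspace.
\]
The last step holds because the first expression increases with $y$, the second decreases, and they meet at $y=1-d$. By Bernoulli's inequality, $1-d+a\le(1-d)/(1-\eta d)\le(1-d)^\gamma$. We conclude with \eqref{eq:helper} as before.
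\end{proof}

We must also show that the marginal gains of the symmetric function pay for a switch to the planted one. This needs one inequality in a single variable.

\begin{observation}\label{obs:scalar}
For $0<u\le1-1/\ee$,
\[
\varphi(u)\triangleq1-(1-1/\ee)u+\ln u+(2-1/u)(1-u)\ln(1-u)<0\enspace.
\]
\end{observation}
\begin{proof}
The last term equals $1-\frac52u+\sum_{i\ge2}\big(\frac2{(i-1)i}-\frac1{i(i+1)}\big)u^i$, so $\varphi'''>0$ on $(0,1)$. Direct computation gives
\[
\varphi''(\tfrac12)=16\ln2-12<0,\qquad2\varphi(\tfrac12)=\varphi'(\tfrac12)=1+1/\ee-2\ln2<0\enspace.
\]
Hence $\varphi$ is concave on $(0,\frac12]$, where it lies below its tangent $u\,\varphi'(\frac12)<0$. On $[\frac12,1-1/\ee]$, the derivative $\varphi'$ is convex and initially negative, so $\varphi$ is largest at an endpoint. Finally, $\varphi(1-1/\ee)=\frac1{\ee-1}-\ee^{-2}+\ln(1-1/\ee)<0.582-0.135-0.458<0$.
\end{proof}

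\begin{lemma}\label{lem:switch}
If $s(A)=0$ and $h$ is active for $H_0$, then
\[
1-Dh\le\ee^{-\gamma(H_1(B)-H_0(A))}\enspace.
\]
\end{lemma}
\begin{proof}
We have $H_0(A)=H_1(A)$ and $Dm=D(t+\theta)$. So the cases $h=m$ and $h=-\ln z$ follow from Lemma~\ref{lem:pieces}. Let $h=L_r$.

The derivative of $L_r$ with respect to $r$ has the sign of $v(r)-U$. Thus either $U=v(r)$ and $L_r=r$, or else $r=1$ and $L_1=U+\eta/\ee\ge1$. In both cases $U=H_0(A)-\eta p$ and $H_0(A)\ge r$. Since $-\ln z$ and $m=U+\eta x_{10}$ are both at least $H_0(A)$, we get
\begin{equation}\label{eq:active}
z\le\ee^{-r}\qquad\text{and}\qquad x_{10}\ge p\enspace.
\end{equation}

For the rest of the proof, $s$ and $\theta$ refer to $B$. Put $u=1-s$, $u_0=1-\ee^{-r}$ and $\ell=1-q=u_0+p$, and note that $p\le u_0\le\ell$. By \eqref{eq:active}, $s_0\le\min\{s,\ee^{-r}\}$ and $s_1\ge s_*\triangleq\max\{p-u,0\}$. Define
\[
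w=\frac{\omega+\eta(s_1-s_*)}{v'}\ge0,\qquad\xi=\frac{\min\{s,\ee^{-r}\}-qs-s_*}u\enspace.
\]
Since $DU=\omega+s-\eta s_0+\eta s_1$,
\begin{equation}\label{eq:left}
1-Dh=u+\frac\eta{v'}(s_0-s_1-qs)-\frac\omega{v'}\le u\Big(1+\frac{\eta\xi}{v'}\Big)-w\enspace.
\end{equation}

We bound $H_1(B)$ by $P_r(B)$ if $u\ge\ell$, and by $P_1(B)$ if $u<\ell$. Using \eqref{eq:T}, $T(A)=U(A)$ and $v'(1)=1$, we obtain
\begin{equation}\label{eq:right}
\gamma(H_1(B)-H_0(A))\le\gamma\theta-\gamma\eta\Gamma+w,\qquad
\Gamma\triangleq\begin{cases}0&u\ge\ell,\\ \min\{p,u\}-u/\ee&u<\ell.\end{cases}
\end{equation}
As $p\le1/\ee$, we have $\Gamma\le s/\ee\le\theta$. By \eqref{eq:helper}, \eqref{eq:left} and \eqref{eq:right}, the lemma now follows from
\begin{equation}\label{eq:goal}
\ln(1+\eta\xi/v')\le\eta\theta+\gamma\eta\Gamma\enspace.
\end{equation}
If $r=0$, then $\xi=\Gamma=0$ and \eqref{eq:goal} is clear. We assume that $r>0$.

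We first prove the inequality $\xi\le\theta+\Gamma$, which does not involve $\gamma$. If $u\ge\ell$, then $\xi=\ell s/u\le s\le\theta$. For $u<\ell$, the difference $\xi-\theta-\Gamma$ equals the continuous function
\[
\Lambda(u)=\begin{cases}
1+q+\ln u-u+u/\ee&0<u\le p,\\
p/u+q+\ln u-p+u/\ee&p\le u\le u_0,\\
\ell/u-\ell+\ln u-p+u/\ee&u_0\le u\le\ell.
\end{cases}
\]
It increases on the first two intervals. On the third, $u^2\Lambda'(u)=u^2/\ee+u-\ell$ is increasing, so $\Lambda$ is largest at an endpoint. Thus only $u_0$ and $\ell$ need to be checked. Substituting $q=1-u_0-p$ and $p=-(1-u_0)\ln(1-u_0)$ gives $\Lambda(u_0)=\varphi(u_0)$, which is negative by Observation~\ref{obs:scalar}. Next, $\ee^r-1\le(\ee-1)r$ implies $\ell\le\ee p$. Hence $\Lambda(\ell)=(1-\ell+\ln\ell)+(\ell/\ee-p)\le0$.

To deduce \eqref{eq:goal}, note that $v'=\gamma+\eta\ell$. Also, $\xi$ equals $1+q$, $p/u+q$ or $\ell s/u$, and the definition of $\xi$ shows that $0\le\xi\le\ell s/u$. By the convexity of $1/a$,
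\begin{align*}
\ln\Big(1+\frac{\eta\xi}{v'}\Big)&=\int_\ell^{\ell+\xi}\frac{\eta\,da}{\gamma+\eta a}\le\int_\ell^{\ell+\xi}\eta\Big(\gamma+\frac\eta a\Big)da=\gamma\eta\xi+\eta^2\ln\Big(1+\frac\xi\ell\Big)\\
&\le\gamma\eta(\theta+\Gamma)+\eta^2\theta=\eta\theta+\gamma\eta\Gamma\enspace.\qedhere
\end{align*}
\end{proof}

\paragraph{Gluing.} We interpolate between $F_0$ and $F_1$ on a logarithmic scale, as is customary in symmetry gap arguments. For a parameter $\zeta\in(0,1)$, let $\tau=\ee^{-1/\zeta}$ and
\[
\chi(s)=\max\{0,1+\zeta\ln s\},\qquad F=(1-\chi(s))F_0+\chi(s)F_1\enspace,
\]
with $\chi(0)=0$. Thus $F=F_0$ when $s\le\tau$. The functions $H_0$, $H_1$ and $\chi$ are locally Lipschitz on the subset $\{z>0,\,s<1\}$ of $\mathbb{R}^5$. They are therefore differentiable almost everywhere, and we call a profile \emph{regular} if all three are differentiable at its statistics.

\begin{lemma}\label{lem:glue}
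There is a constant $K$, depending only on $\gamma$ and $\delta$, such that every extension with $A$ regular and $z(B)\ge\delta/2$ satisfies
\[
DF\ge-K\zeta\Delta s\qquad\text{and}\qquad DF\ge\gamma\Delta F-2K\zeta\Delta s\enspace.
\]
\end{lemma}
\begin{proof}
At a regular profile, $DH_i=Dh$ for every active term $h$, because $h-H_i$ has a minimum there. Since $DF_i=\gamma\ee^{-\gamma H_i(A)}DH_i$, Lemma~\ref{lem:pieces} gives
\begin{equation}\label{eq:Fi}
DF_i\ge\max\{0,\gamma\Delta F_i\}\qquad(i=0,1)\enspace.
\end{equation}
In both $A$ and $B$, relabel the hidden elements of $A$ as ordinary. This gives an extension from $A'$ to $B'$ with $s(A')=0$. It changes neither the terms $h$ of $H_0$ nor the values $Dh$, and it moves each statistic by at most $s(A)$. On profiles with $z\ge\delta/2$ we also have $1-s\ge\delta/2$, so $F_1$ is Lipschitz there. Hence, for a suitable $K$, relabeling changes $F_1$ by at most $Ks(A)$. Using $F_0(A)=F_1(A')$, and applying Lemma~\ref{lem:switch} to $A'$ and $B'$, we get
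\begin{equation}\label{eq:cross}
|F_1(A)-F_0(A)|\le Ks(A),\qquad\gamma(F_1(B)-F_0(A))\le DF_0+Ks(A)\enspace.
\end{equation}

Let $\chi_A\le\chi_B$ be the values of $\chi$ at $A$ and $B$. Since $s\chi'(s)\le\zeta$, we have $(\chi_B-\chi_A)s(A)\le\zeta\Delta s$. The product rule and \eqref{eq:cross} give
\[
DF\ge(1-\chi_A)DF_0+\chi_ADF_1-K\zeta\Delta s\enspace,
\]
which proves the first claim. For the second, write
\[
\Delta F=\chi_A\Delta F_1+(1-\chi_B)\Delta F_0+(\chi_B-\chi_A)(F_1(B)-F_0(A))\enspace.
\]
By \eqref{eq:Fi} and \eqref{eq:cross}, $\gamma\Delta F\le(1-\chi_A)DF_0+\chi_ADF_1+K\zeta\Delta s$.
\end{proof}

We now fix $\zeta$ so that $2K\zeta\le\eta\delta/2$.

\paragraph{Smoothing.} The statistic vectors of profiles form a convex subset of $\mathbb{R}^5$. It has nonempty interior, as the types $(0,0)$, $(1,0)$, $(2,0)$, $(3,0)$, $(0,1)$ and $(1,1)$ give affinely independent vectors. Let $\mathbf w$ be a random vector with a smooth density, compactly supported in this interior. We take the support so close to the vector of the type $(0,0)$ that $z\ge1/2$, $s\le\tau$ and $t\le1$ on it. Writing $\mathbf x(A)$ for the statistic vector of a set $A$, define
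\[
\Psi(\mathbf x)=\E[F((1-\delta)\mathbf x+\delta\mathbf w)],\qquad g_O(A)=\min\{1,\ \Psi(\mathbf x(A))+\delta|A|/k\}\enspace.
\]
Define $g_*$ in the same way, with $F_0$ in place of $F$. It does not depend on $O$, because $H_0$ depends only on $m$, $z$ and $x_{10}+x_{01}$. We verify the four properties.

\emph{(P1).} Sets $A\subseteq B$ define an extension. Mix it, with weights $1-\delta$ and $\delta$, with the trivial extension of a profile whose statistic vector is $\mathbf w$. The result ends at a profile with $z\ge\delta/2$ and almost surely starts at a regular profile. Averaging Lemma~\ref{lem:glue} over $\mathbf w$ gives
\[
D\Psi\ge\max\{0,\gamma\Delta\Psi\}-\frac{\eta\delta}2\cdot\frac{|B\setminus A|}k\enspace.
\]
The function $\Psi$ is a smooth average of a bounded function, so its second derivatives are bounded independently of $k$. Adding an element moves $\mathbf x(A)$ by $O(1/k)$. Hence the sum of the marginal gains of $\Psi(\mathbf x(\cdot))$ over $B\setminus A$ differs from $D\Psi$ by $O(|B\setminus A|/k^2)$. For large $k$, this is at most $\frac{\eta\delta}2|B\setminus A|/k$.

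The term $\delta|A|/k$ adds $\delta|B\setminus A|/k$ to the left side of \eqref{eq:ws}, and only $\gamma$ times this amount to the right side. The difference $\eta\delta|B\setminus A|/k$ absorbs both errors. So $\Psi(\mathbf x(A))+\delta|A|/k$ satisfies \eqref{eq:ws}, and taking $B=A+e$ shows that it is monotone. Truncation at $1$ preserves both properties. Indeed, if some single element of $B\setminus A$ reaches the value $1$, then its gain alone proves \eqref{eq:ws}. Otherwise the left side of \eqref{eq:ws} is unchanged and the right side does not increase. Non-negativity follows from $H_0,H_1\ge0$.

\emph{(P2).} The vector $(1-\delta)\mathbf x(O)+\delta\mathbf w$ has $s\ge1-\delta$ and $z\le\delta$. There $H_1\ge\ln(1/\delta)$ and $\chi\ge1-2\delta$. Thus $g_O(O)\ge(1-2\delta)(1-\delta^\gamma)\ge1-3\delta^\gamma$.

\emph{(P3).} An independent set $S$ has $U=\gamma|S|/k=v(r)$, where $r=\sigma_\gamma(|S|/k)$. After mixing with $\mathbf w$ we have $U\le v(r)+2\delta$, and so $H_0\le L_r\le r+2\delta/\gamma$. Hence $g_*(S)\le1-\ee^{-\gamma r}+3\delta$.

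\emph{(P4).} If $|A\cap O|\le\tau k$, then the mixed vector has $s\le\tau$, where $F=F_0$. If $|A|\ge k/\delta$, then both functions equal $1$. This completes the proof of Proposition~\ref{prop:construction}.\qed

\section{Conclusion}\label{sec:conclusion}

We determined the approximability of weakly submodular maximization with costs over partition and transversal matroids, for every submodularity ratio and every cost coefficient $\beta\in[0,1]$. Over arbitrary matroids, we showed that the optimal factor is $(1+o(1))\gamma^{3/2}$. It remains open whether $\alpha_\gamma(1)$ is achievable over every matroid for each fixed $\gamma$. By Lemma~\ref{lem:greedy}, a $(\sigma_\gamma(1),1)$-rounding would suffice. We also did not optimize running times, and it would be interesting to match the nearly linear time that is known for cardinality constraints.

\begin{thebibliography}{99}

\bibitem[Bodek and Feldman(2022)]{BF22}
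Kobi Bodek and Moran Feldman.
\newblock Maximizing sums of non-monotone submodular and linear functions: Understanding the unconstrained case.
\newblock In \emph{ESA}, 2022. arXiv:2204.03412.

\bibitem[C\u{a}linescu et~al.(2011)]{CCPV11}
Gruia C\u{a}linescu, Chandra Chekuri, Martin P\'al, and Jan Vondr\'ak.
\newblock Maximizing a monotone submodular function subject to a matroid constraint.
\newblock \emph{SIAM J. Comput.}, 40(6):1740--1766, 2011.

\bibitem[Chekuri et~al.(2010)]{CVZ10}
Chandra Chekuri, Jan Vondr\'ak, and Rico Zenklusen.
\newblock Dependent randomized rounding via exchange properties of combinatorial structures.
\newblock In \emph{FOCS}, 2010.

\bibitem[Chen et~al.(2018)]{CFK18}
Lin Chen, Moran Feldman, and Amin Karbasi.
\newblock Weakly submodular maximization beyond cardinality constraints: Does randomization help greedy?
\newblock In \emph{ICML}, 2018. arXiv:1707.04347.

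\bibitem[Das and Kempe(2011)]{DK11}
Abhimanyu Das and David Kempe.
\newblock Submodular meets spectral: Greedy algorithms for subset selection, sparse approximation and dictionary selection.
\newblock In \emph{ICML}, 2011.

\bibitem[Feldman(2021)]{Fel21}
Moran Feldman.
\newblock Guess free maximization of submodular and linear sums.
\newblock \emph{Algorithmica}, 83:853--878, 2021. arXiv:1810.03813.

\bibitem[Feldman and Ward(2026)]{FW26}
Moran Feldman and Justin Ward.
\newblock On maximizing a weakly submodular function over a matroid constraint via the greedy algorithm.
\newblock arXiv:2609.05008, 2026.

\bibitem[Fu et~al.(2026)]{FQT26}
Shi Fu, Youming Qiao, Dacheng Tao, Zongqi Wan, and Qixin Zhang.
\newblock Poisson exchange beyond submodularity: Effective approximation algorithms for offline and online subset selection over matroids.
\newblock arXiv:2609.24569, 2026.

\bibitem[Ganz Rozenman et~al.(2026)]{GKSS26}
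Amit Ganz Rozenman, Ariel Kulik, Roy Schwartz, and Mohit Singh.
\newblock A Poisson process for submodular maximization.
\newblock arXiv:2605.03071, 2026.

\bibitem[Harshaw et~al.(2019)]{HFWK19}
Christopher Harshaw, Moran Feldman, Justin Ward, and Amin Karbasi.
\newblock Submodular maximization beyond non-negativity: Guarantees, fast algorithms, and applications.
\newblock In \emph{ICML}, 2019. arXiv:1904.09354.

\bibitem[Last and Penrose(2017)]{LP17}
G\"unter Last and Mathew Penrose.
\newblock \emph{Lectures on the Poisson Process}.
\newblock Cambridge University Press, 2017.

\bibitem[Schrijver(2003)]{Sch03}
Alexander Schrijver.
\newblock \emph{Combinatorial Optimization: Polyhedra and Efficiency}.
\newblock Springer, 2003.

\bibitem[Sviridenko et~al.(2017)]{SVW17}
Maxim Sviridenko, Jan Vondr\'ak, and Justin Ward.
\newblock Optimal approximation for submodular and supermodular optimization with bounded curvature.
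\newblock \emph{Math. Oper. Res.}, 42(4):1197--1218, 2017.

\bibitem[Thiery and Ward(2022)]{TW22}
Theophile Thiery and Justin Ward.
\newblock Two-sided weak submodularity for matroid constrained optimization and regression.
\newblock In \emph{COLT}, 2022. arXiv:2102.09644.

\bibitem[Vondr\'ak(2013)]{Von13}
Jan Vondr\'ak.
\newblock Symmetry and approximability of submodular maximization problems.
\newblock \emph{SIAM J. Comput.}, 42(1):265--304, 2013.

\bibitem[Zhang et~al.(2026a)]{ZFC26}
Qixin Zhang, Shi Fu, Shengminjie Chen, Chao Qian, and Dacheng Tao.
\newblock When weak submodularity meets matroids: How does standard greedy behave?
\newblock arXiv:2610.26967, 2026.

\bibitem[Zhang et~al.(2026b)]{ZHS26}
Qixin Zhang, Wei Huang, Yan Sun, Yao Shu, Yi Yu, and Dacheng Tao.
\newblock Multinoulli extension: A lossless continuous relaxation for partition-constrained subset selection.
\newblock arXiv:2603.21492, 2026.

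\bibitem[Zhu et~al.(2024)]{ZBP24}
Yanhui Zhu, Samik Basu, and A.~Pavan.
\newblock Regularized unconstrained weakly submodular maximization.
\newblock arXiv:2408.04620, 2024.

\end{thebibliography}

\end{document}
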